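\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Erdos}{Erd\H{o}s}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof.\ }}{\hfill$\Box$\par\medskip}

\title{A sharp bound for the sum of the diameters\\ of the components of a lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a monic polynomial $p$ of degree $n$, denote by $S(p)$ the sum of the
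diameters of the connected components of the set
$$
E_p:=\{z:\,|p(z)|<1\}\,.
$$
\Erdos, Herzog, and Piranian asked whether
$$
S(p)\le S(p_0)=n\,2^{1/n}\,,
$$
where $p_0(z)=z^n-1$. We show that the answer is affirmative for every
$n\ge1000$ and that, in these degrees, $p_0$ is the only extremal polynomial
up to translations and rotations.
\end{abstract}

\subsection{Introduction}
Among the questions raised by \Erdos, Herzog, and Piranian in 1958
(\cite{EHP}; see also the commentary in \cite{Bl}) is whether the diameters of
the components of $E_p=\{z\in\C:\,|p(z)|<1\}$ add up to at most $n2^{1/n}$ for
every monic polynomial $p$ of degree $n$. This is the value of their sum
$S(p)$ for $p_0(z)=z^n-1$, when the set consists of $n$ petals of diameter
$2^{1/n}$. By a 1928 theorem of P\'olya \cite{Pol}, no component has diameter
greater than $4$. In 1961, Pommerenke \cite{Pom} showed that arbitrarily many
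components can have diameter close to $4$ (this was rediscovered by Huang
\cite{Hu}), so the question cannot be answered one component at a time.

The best upper bounds that we know of come from the inequality
$S(p)\le\frac12|L_p|$, where $|L_p|$ is the length of the lemniscate
$L_p=\dd E_p$. In this way, Danchenko's estimate \cite{Da} of 2007 gives
$S(p)\le\pi n$, and that of Fryntov and Nazarov \cite{FN} gives
$S(p)\le n+O(n^{7/8})$. The sharp inequality $|L_p|\le|L_{p_0}|$ was proved by
Tao \cite{Ta} for large $n$ in 2025 and by Zhang \cite{Zh}, with computer
assistance, for all $n$ in 2026. It yields
$$
S(p)\le n+2\log2+O(1/n)\,,
$$
and no bound for the length can yield more, whereas
$n2^{1/n}=n+\log2+O(1/n)$.

In this note we estimate the diameters directly. We prove that
\emph{every monic polynomial of degree $n\ge1000$ satisfies
\begin{equation}\label{eq:main}
S(p)\le n\,2^{1/n}\,,
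\end{equation}
with equality if and only if $p(z)=(z-z_0)^n-c$, $|c|=1$.} Most of the work
goes into the case when all critical values of $p$ lie on the unit circle.
There we obtain the stronger inequality
\begin{equation}\label{eq:stab}
S(p)\le n\,2^{1/n}-\frac{\Delta^{1/n}}{50}\,,
\end{equation}
where $\Delta$ is the diameter of the set of critical values. The proof uses
neither the length estimates nor a computer. The degrees $1$ and $2$ are easy.
We have not settled the degrees $3\le n\le999$.

\subsection{Acknowledgements}
Several of our tools are borrowed. The device of extending boundary data into
the domain, applying the Stokes formula, and estimating the result by the
Cauchy inequality and an area bound was used for lemniscates by Fryntov and
Nazarov \cite{FN}. The extension in Section \ref{s:stokes} is akin to the
reflections of Ahlfors \cite{Ah}. The differential inequality for areas in
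Lemma \ref{le:area} is derived by the classical argument of Carleman
\cite{Ca}. The idea of moving the critical values to the unit circle by
subharmonicity, used in Section \ref{s:general}, belongs to Eremenko and
Hayman \cite{EH}.

\subsection{Notation}
We write $\D$ for the open unit disk, $\T$ for the unit circle, $dA$ for the
area measure, and $|\Gamma|$ for the length of a curve $\Gamma$. The symbols
$\dd$ and $\db$ applied to functions are the usual complex derivatives.

The letter $z$ is reserved for the argument of $p$ and the letter $w$ for its
value. By $\zeta$ we always mean a critical point of $p$ and by $k_\zeta$ its
multiplicity as a root of $p'$. Sums over $\zeta$ run over distinct points, so
$\sum_\zeta k_\zeta=n-1$.

Everywhere below $n\ge1000$. Until Section \ref{s:general} we also assume that
all critical values of $p$ lie on $\T$ and that $p$ has at least two distinct
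critical points. (If it has only one, then it is obtained from $p_0$ by a
translation and a rotation, and (\ref{eq:stab}) is an equality.)

\subsection{The Stokes formula on a sheet}\label{s:stokes}
Since there are no critical values in $\D$, the set $E_p$ has $n$ components,
and $p$ maps each of them conformally onto $\D$. Let $f_1,\dots,f_n$ be the
inverse maps. They are continuous in $\overline\D$. Call $c\in\T$ a \emph{tip}
of $f_j$ if $f_j(c)$ is a critical point, and say that the tip \emph{belongs}
to that point. Exactly $k_\zeta+1$ of the maps $f_j$ have a tip belonging to
$\zeta$.

There are no critical values outside $\overline\D$ either. So, continuing
$f_j$ along the rays from the origin, we extend it to the \emph{sheet}
$$
W_j=\C\setminus\bigcup_{c}\,\{rc:\,r\ge1\}\,,
$$
where $c$ runs over the tips of $f_j$. We have $f_j'=O(|w-c|^{1/n-1})$ near a
tip $c$ and $f_j'=O(|w|^{1/n-1})$ near infinity. In particular, $f_j$ is not
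entire, so every sheet has a tip. The domains $\Omega_j=f_j(W_j)$ are disjoint
and their closures cover the plane. The two sides of the slit with tip $c$ are
mapped onto two curves issuing from the critical point $f_j(c)$. A point of
such a curve determines this critical point, because the lift of the ray down
to $\T$ is unique.

If a sheet has at least two tips, they divide $\T$ into arcs, which we call
\emph{gaps}. For a gap $g$ of length $2\alpha_g$, put
$$
\sigma_g=\sin\alpha_g\,,
$$
so that the endpoints of $g$ are $2\sigma_g$ apart. In each such sheet, choose
one gap $g_*$ of maximal length and call it \emph{long}. The other gaps are
\emph{short}. Since $\alpha_g\le\min(\alpha_{g_*},\pi-\alpha_{g_*})$ for a
short gap $g$, this and the triangle inequality give
\begin{equation}\label{eq:gaps}
\sigma_g\le\sigma_{g_*}\le\tau_j\,,
\end{equation}
where $\tau_j$ is the sum of $\sigma_g$ over the short gaps of $W_j$.

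Fix a sheet and let $d(w)$ be the distance from $w$ to the nearest tip. We need
a Lipschitz substitute $\gamma(w)$ for that tip. If there is only one tip $c$,
put $\gamma\equiv c$. Otherwise, define $\gamma_0(\theta)$ as follows. While
$e^{i\theta}$ traverses a gap $g$, the point $\gamma_0(\theta)$ rests at the
initial point of $g$ during the first quarter, moves along the chord with the
constant speed $2\sigma_g/\alpha_g$ during the middle half, and rests at the
terminal point during the last quarter. Choose a tip $c_0$ and put
$$
\gamma(re^{i\theta})=c_0+\min(1,2r)\,\bigl(\gamma_0(\theta)-c_0\bigr)\,.
$$
In both cases $|\gamma|\le1$, and $\gamma=c$ on the slit with tip $c$.
Finally, let
$$
u=2(1+d)\,|\dd\gamma|\,,\qquad
I_j(t)=\frac1{2\pi}\iint_{W_j}\frac{t}{t+d}\,\frac{1+u}{d}\,|f_j'|\,dA\,,
\qquad I(t)=\sum_jI_j(t)\,.
$$
The functions $d$, $\gamma$, $u$ depend on $j$, but we do not show this in the
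notation.

\begin{lemma}\label{le:stokes}
We have $\diam f_j(\D)\le I_j(2)$. Also, if $|a|\le1$ and $|b|=1-t$ with
$0<t\le1$, then
\begin{equation}\label{eq:two}
|f_j(b)-f_j(a)|\le\frac{|b-a|}{t}\,I_j(t)\,.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it suffices to consider $a,b\in\D$. Put
$$
\Lambda(q)=\log(1-bq)-\log(1-aq)\,,\qquad |q|\le1\,.
$$
Let $\Gamma_M$ be the boundary of $W_j\cap\{|w|<M\}$, with both sides of each
slit included. The Cauchy formula and integration by parts give
$$
f_j(b)-f_j(a)=\frac1{2\pi i}\int_{\Gamma_M}f_j(w)
\Bigl(\frac1{w-b}-\frac1{w-a}\Bigr)dw
=-\frac1{2\pi i}\int_{\Gamma_M}\Lambda(1/w)\,f_j'(w)\,dw\,.
$$
The function
$$
q(w)=\frac{\overline{\gamma(w)}}{1+d(w)}
$$
equals $1/w$ on the slits. On the circle $|w|=M$, both $\Lambda(1/w)$ and
$\Lambda(q(w))$ are $O(1/M)$. So we may replace the former by the latter at the
cost of $O(M^{1/n-1})$. Now apply the Stokes formula (small circles around the
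tips contribute nothing in the limit) and let $M\to\infty$. We get
$$
f_j(b)-f_j(a)=-\frac1\pi\iint_{W_j}\Lambda'(q)\,\db q\;f_j'\,dA\,.
$$
Since $|\db d|=\frac12$ almost everywhere,
$$
|q|\le\frac1{1+d}\qquad\text{and}\qquad|\db q|\le\frac{1+u}{2(1+d)^2}\,.
$$
It remains to estimate
$$
\Lambda'(q)=\frac a{1-aq}-\frac b{1-bq}=\frac{a-b}{(1-aq)(1-bq)}\,.
$$
The map $a\mapsto a/(1-aq)$ takes $\D$ onto a disk of radius $1/(1-|q|^2)$, so
$|\Lambda'(q)|\le\frac{2(1+d)^2}{d(2+d)}$. This proves the first statement. If
$|b|=1-t$, the last expression for $\Lambda'$ shows that
$|\Lambda'(q)|\le\frac{|b-a|(1+d)^2}{d(t+d)}$, which proves the second one.
\end{proof}

For $p_0$, one has $u=0$ and $I(t)=t^{1/n}\,\pi/\sin\frac\pi n$. In the next
three sections we show that splitting the critical point makes $I(2)$ smaller.

\subsection{Clusters of critical points}
Regard each short gap as an edge joining the two critical points to which its
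endpoints belong. The resulting graph on the set of critical points is
connected, because $\overline{E_p}$ is connected and the closures of different
components can meet at critical points only. It has $\sum_\zeta(k_\zeta+1)-n$
edges, which is one less than the number of vertices. Thus it is a tree, with
at most $n-2$ edges. Let $\delta\in(0,1]$ be the largest value of $\sigma_g$ on
its edges.

Given $s>0$, keep only the edges with $\sigma_g<s$. The components of the
remaining forest will be called the \emph{clusters at level $s$}. For such a
cluster $K$, put
$$
m_K=1+\sum_{\zeta\in K}k_\zeta\,,\qquad
\eps_K(s)=\frac1s\sum_{g\text{ an edge of }K}\sigma_g\,,\qquad
\mu_K(s)=m_K+\eps_K(s)\,.
$$
Clearly, $2\le m_K\le n$ and $\mu_K\le2n$. For $s>\delta$, there is only one
cluster, and it has $m_K=n$.

Let $U_{j,K}(s)$ be the union of the open disks of radius $s$ centered at those
tips of $W_j$ that belong to points of $K$. For fixed $j$ and $s$, these sets
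are disjoint. Indeed, if two tips are less than $2s$ apart, then $\sigma_g<s$
for all gaps on the shorter arc between them. If the long gap is among those,
then $\sigma_g<s$ for all gaps of the sheet by (\ref{eq:gaps}). Either way, the
two tips are joined by a chain of short gaps with $\sigma_g<s$. So the sets
$U_{j,K}(s)$ form a partition of $\{d<s\}$. Put
$$
A_K(s)=\sum_j\iint_{U_{j,K}(s)}|f_j'|^2\,dA\,.
$$

\begin{lemma}\label{le:area}
For almost every $s$ and every cluster $K$ at level $s$,
$$
\sum_j|\dd U_{j,K}(s)|\le2\pi s\,\mu_K(s)\qquad\text{and}\qquad
sA_K'(s)\ge\frac{2A_K(s)}{\mu_K(s)}\,.
$$
\end{lemma}

\begin{proof}
The sheets contain altogether $\sum_{\zeta\in K}(k_\zeta+1)$ tips belonging to
points of $K$. The $\#K-1$ edges of $K$ link them into $m_K$ chains. Build the
union of the disks of one chain by adding them in order. Suppose that a disk
$B$ is added to the union $U$ of the previous ones across a gap $g$. Then
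$U\cap B$ contains a convex lens of perimeter $4s\arccos(\sigma_g/s)$, so its
own perimeter is at least that large. Hence
$$
|\dd(U\cup B)|-|\dd U|=|\dd B|-|\dd(U\cap B)|
\le4s\arcsin\frac{\sigma_g}s\le2\pi\sigma_g\,.
$$
The first disk of each chain contributes $2\pi s$, and the first inequality
follows.

Now consider the set
$$
G=\bigcup_j\,\{z\in\overline{\Omega_j}:\,p(z)\in U_{j,K}(s)\}\,,
$$
whose area is $A_K(s)$. If $z\in\dd\Omega_j$ lies on the image of a slit issuing
from $\zeta$, then the tip nearest to $p(z)$ is the tip of that slit. So
$p(z)\in U_{j,K}(s)$ if and only if $\zeta\in K$ and $|p(z)|<1+s$. This
condition does not depend on $j$. Therefore $G$ is open, and $\dd G$ is covered
by the images of the curves $\dd U_{j,K}(s)$. The isoperimetric inequality, the
Cauchy inequality, and the coarea formula give
$$
4\pi A_K\le\Bigl(\sum_j\int_{\dd U_{j,K}}|f_j'|\,|dw|\Bigr)^2
\le2\pi s\mu_K\sum_j\int_{\dd U_{j,K}}|f_j'|^2\,|dw|=2\pi s\mu_KA_K'\,,
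$$
which is the second inequality.
\end{proof}

\subsection{A weight adapted to the clusters}
Let $\mu_\zeta(s)$ and $\eps_\zeta(s)$ be the values of $\mu_K(s)$ and
$\eps_K(s)$ for the cluster $K$ at level $s$ containing $\zeta$. Define
$$
\rho_\zeta(s)=s^{1/n}\exp\int_s^\infty
\Bigl(\frac1n-\frac1{\mu_\zeta(x)}\Bigr)\frac{dx}x\,,
\qquad\text{so that}\qquad
\frac{s\rho_\zeta'}{\rho_\zeta}=\frac1{\mu_\zeta}\,.
$$
This function is continuous and increases strictly from $0$ to $\infty$. It
takes the same value $\rho_K(s)$ for all points of a cluster $K$ at level $s$,
and clusters that merge at some level have the same value there. For a gap $g$,
short or long, put
$$
\rho_g=\rho_\zeta(\sigma_g)\,,
$$
where $\zeta$ is either of the two critical points to which the endpoints of
$g$ belong. These points lie in one cluster at all levels $s>\sigma_g$ (for a
long gap, use (\ref{eq:gaps})). So the choice does not matter, and
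$\mu_\zeta(s)\ge3$ for such $s$. Hence
\begin{equation}\label{eq:growth}
\rho_\zeta(s)\le\rho_g\,(s/\sigma_g)^{1/3}\qquad\text{for }s\ge\sigma_g\,.
\end{equation}
All gains and losses will be measured in terms of the quantity
$$
P=\sum_{g\text{ short}}\rho_g\,.
$$
Since $\mu_\zeta(s)\ge n$ for $s>\delta$, the edge with $\sigma_g=\delta$ alone
gives $P\ge\delta^{1/n}$. From (\ref{eq:growth}) we obtain
\begin{equation}\label{eq:eps}
\int_0^\infty\sum_K\eps_K(s)\rho_K(s)\,\frac{ds}s
\le\sum_{g\text{ short}}\rho_g\int_{\sigma_g}^\infty
\Bigl(\frac{\sigma_g}s\Bigr)^{2/3}\frac{ds}s=\frac32P\,.
\end{equation}
Here and below, $\sum_K$ is taken over the clusters at the current level.

Put $R(s)=\max_\zeta\rho_\zeta(s)$. The function $x^{-1/n}\rho_\zeta(x)$ tends
to $1$ at infinity. Integrating its derivative and using the inequality
$\frac1n-\frac1{\mu_\zeta}\le\frac{\eps_\zeta}{n^2}$, we find that
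$$
\rho_\zeta(s)-s^{1/n}=\int_s^\infty\Bigl(\frac sx\Bigr)^{1/n}\rho_\zeta
\Bigl(\frac1n-\frac1{\mu_\zeta}\Bigr)\frac{dx}x
\le\frac1{n^2}\int_s^\infty\eps_\zeta\rho_\zeta\,\frac{dx}x\,.
$$
Thus, by (\ref{eq:eps}),
\begin{equation}\label{eq:R}
R(s)\le s^{1/n}+\frac{3P}{2n^2}\,.
\end{equation}

We transfer the weight to the sheets by setting $\rho(w)=\rho_\zeta(d(w))$,
where the tip nearest to $w$ belongs to $\zeta$. This defines $\rho$ almost
everywhere in each $W_j$.

\begin{lemma}\label{le:weight}
For every $s>0$,
\begin{align}
\frac1{2\pi}\sum_j\iint_{\{d<s\}}\frac{|f_j'|^2}{\rho}\,dA&\le R(s)\,,
\label{eq:Y}\\
\frac1{2\pi}\sum_j\iint_{\{d<s\}}\frac{\rho}{d^2}\,dA&\le n^2R(s)+3P\,.
\label{eq:X}
\end{align}
If $s\ge\delta$, then $(n-2)P$ may be subtracted from the right hand side of
{\rm(\ref{eq:X})}.
\end{lemma}

\begin{proof}
Lemma \ref{le:area} says that $A_K'/A_K\ge2\rho_K'/\rho_K$. Hence
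$$
\Bigl(\frac{A_K}{\rho_K^2}\Bigr)'\ge0\qquad\text{and}\qquad
\frac{A_K'}{\rho_K}\le2\Bigl(\frac{A_K}{\rho_K}\Bigr)'\,.
$$
When clusters merge, their areas add up and their weights agree. So the sums
$\sum_KA_K/\rho_K^2$ and $\sum_KA_K/\rho_K$ are continuous in $s$. For large
$s$, the only set $G$ lies between $\{|p|<s-1\}$ and $\{|p|<s+1\}$, so the
first sum tends to $\pi$. Being non-decreasing, it never exceeds $\pi$.
Therefore
$$
\int_0^s\sum_K\frac{A_K'(x)}{\rho_K(x)}\,dx
\le2\sum_K\frac{A_K(s)}{\rho_K(s)}\le2\pi R(s)\,,
$$
which is (\ref{eq:Y}).

By the coarea formula and the length bound of Lemma \ref{le:area}, the left
hand side of (\ref{eq:X}) is at most $\int_0^s\sum_K\mu_K\rho_K\,\frac{dx}x$.
Since $\mu_K^2\le m_K^2+2\eps_K\mu_K$, we have
$$
\frac{\mu_K\rho_K}x=\mu_K^2\rho_K'\le m_K^2\rho_K'+\frac{2\eps_K\rho_K}x\,.
$$
By (\ref{eq:eps}), the second terms contribute at most $3P$.

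In the first terms, we take $\lambda=\rho_K(x)\in(0,R(s))$ as the new variable.
If $K$ is a cluster at level $x$ and $\rho_K(x)=\lambda$, then $\rho_g<\lambda$
for the edges of $K$ and $\rho_g\ge\lambda$ for the edges leaving $K$. So the
clusters occurring for a given $\lambda$ are distinct components of the forest
obtained by deleting all edges with $\rho_g\ge\lambda$. Let $N=N(\lambda)\le
n-2$ be the number of deleted edges. The forest has $N+1$ components. The
corresponding numbers $m_K$ are at least $2$ and add up to $n+N$, so, by
convexity,
$$
\sum m_K^2\le(n-N)^2+4N=n^2-N(2n-N-4)\le n^2-(n-2)N\,.
$$
Thus
$$
\int_0^s\sum_Km_K^2\rho_K'\,dx\le n^2R(s)-(n-2)\int_0^{R(s)}N(\lambda)\,d\lambda\,.
$$
The last integral is non-negative. If $s\ge\delta$, then $R(s)\ge\rho_g$ for
all edges $g$, and the integral equals $P$.
\end{proof}

The gain $(n-2)P$ has to pay for the function $u$. The next lemma shows that
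the price is a multiple of $P$ independent of $n$.

\begin{lemma}\label{le:u}
We have
$$
\frac1{2\pi}\sum_j\iint_{W_j}\frac2{2+d}\,\frac{(2u+u^2)\rho}{d^2}\,dA\le206\,P\,.
$$
\end{lemma}

\begin{proof}
Sheets with one tip contribute nothing. Fix any other sheet $W_j$ and let $P_j$
be the sum of $\rho_g$ over its short gaps. Write $w=re^{i\theta}$.

In the region $r>\frac12$, the function $u$ vanishes outside the sectors over
the middle halves of the gaps. Consider the sector corresponding to a gap $g$.
Its opening is $\alpha_g$, and in it
$$
u=\frac{1+d}{r}\cdot\frac{2\sigma_g}{\alpha_g}\le10
$$
because $d\le1+r$. Hence
$$
\frac2{2+d}\,(2u+u^2)\le\frac{24u}{2+d}\le\frac{48\,\sigma_g}{\alpha_gr}\,.
$$
Also, $d\ge|r-1|$ and $d\ge\sin\frac{\alpha_g}2\ge\frac{\sigma_g}2$ there. The
nearest tip is an endpoint of $g$, so (\ref{eq:growth}) and the monotonicity of
$\rho_\zeta$ give $\rho\le\rho_g(2d/\sigma_g)^{1/3}$. Thus the sector
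contributes at most
$$
\frac{48\,\sigma_g}{2\pi}\,\rho_g\Bigl(\frac2{\sigma_g}\Bigr)^{1/3}
\int_{-\infty}^\infty\max\Bigl(|x|,\frac{\sigma_g}2\Bigr)^{-5/3}dx
=\frac{240}\pi\,\rho_g\le77\rho_g\,.
$$
By (\ref{eq:gaps}) and (\ref{eq:growth}), we have
$\sigma_g\rho_{g_*}\le\sigma_{g_*}\rho_g\le\tau_j\rho_g$ for every short gap
$g$ of the sheet. Summing over $g$, we see that $\rho_{g_*}\le P_j$. So all the
sectors together contribute at most $154P_j$.

In the disk $r<\frac12$, we have $\frac12<d<\frac32$ and $u\le(1+d)v(\theta)$,
where
$$
v=2|\gamma_0-c_0|+2|\gamma_0'|\le8\,.
$$
Since $|\gamma_0-c_0|\le2\tau_j$ and $\int_0^{2\pi}|\gamma_0'|\,d\theta\le4\tau_j$,
the mean value of $v$ is at most $5.3\,\tau_j$. Furthermore,
$$
\frac2{2+d}\,\frac{2u+u^2}{d^2}\le
\frac2{2+d}\,\frac{2(1+d)+8(1+d)^2}{d^2}\,v\le67.2\,v\,,
$$
the worst case being $d=\frac12$. Finally, $\rho\le R(\frac32)$. There is only
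one cluster at level $\frac32$, so (\ref{eq:growth}) gives
$\sigma_gR(\frac32)\le1.15\,\rho_g$, whence $\tau_jR(\frac32)\le1.15\,P_j$. The
disk has area $\frac\pi4$ and therefore contributes at most
$$
\tfrac18\cdot67.2\cdot5.3\cdot1.15\,P_j\le52P_j\,.
$$
Summation over $j$ finishes the proof.
\end{proof}

\subsection{An almost sharp upper bound}
Let $2\delta\le t\le2$. We estimate the integrand of $I_j(t)$ by means of the
inequality
$$
\frac{1+u}d\,|f_j'|\le\frac n2\,\frac{|f_j'|^2}\rho+\frac1{2n}\,\frac\rho{d^2}
+\frac1{2n}\,\frac{(2u+u^2)\rho}{d^2}\,.
$$
Since $\frac t{t+d}\le\frac2{2+d}$, Lemma \ref{le:u} takes care of the last
term. For the first two, we write
$$
\frac t{t+d}=\int_d^\infty\frac{t\,ds}{(t+s)^2}
$$
and apply Lemma \ref{le:weight} for each $s$. The measure $t(t+s)^{-2}\,ds$ on
$(0,\infty)$ has total mass $1$, of which at least $\frac23$ lies on
$[\delta,\infty)$. We get
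$$
I(t)\le n\int_0^\infty R(s)\,\frac{t\,ds}{(t+s)^2}
+\frac P{2n}\Bigl(3+206-\frac23(n-2)\Bigr)\,.
$$
By (\ref{eq:R}), the first term is at most
$t^{1/n}\,\pi/\sin\frac\pi n+\frac{3P}{2n}$. Since
$\frac23(n-2)-212\ge\frac25n$, we arrive at
$$
I(t)\le t^{1/n}\,\frac\pi{\sin\frac\pi n}-\frac P5\,.
$$
Now put
$$
\beta=(2n\delta)^{1/n}\,.
$$
The critical value changes by at most $2\delta$ along each edge of our tree, so
$\Delta<\beta^n$. For $n\ge1000$, we have $\beta\le1.01\,\delta^{1/n}\le1.01P$
and $2^{1/n}\bigl(\pi/\sin\frac\pi n-n\bigr)\le1.7/n$. Therefore
\begin{equation}\label{eq:I}
I(t)\le nt^{1/n}+\frac{1.7}n\Bigl(\frac t2\Bigr)^{1/n}-\frac\beta6\,,
\qquad2\delta\le t\le2\,.
\end{equation}
Taking $t=2$ and using Lemma \ref{le:stokes}, we conclude that
$$
S(p)\le n2^{1/n}+\frac{1.7}n-\frac\beta6\,.
$$
If $\beta\ge12/n$, the right hand side is at most $n2^{1/n}-\beta/40$, and
(\ref{eq:stab}) follows.

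\subsection{The estimate near $p_0$}
Suppose now that $\beta<12/n$. In this case we shall use (\ref{eq:I}) only for
the inner parts of the petals, where its error term is small enough, and treat
the outer parts by a series expansion.

Replacing $p(z)$ by $e^{-in\theta}p(e^{i\theta}z+z_0)$, we may assume that $-1$
is a critical value and that the coefficient at $z^{n-1}$ vanishes. All
critical values are then less than $\beta^n$ away from $-1$. So there is a
conformal map
$$
\psi(\omega)=\omega+h(\omega)\,,\qquad h(\omega)=\sum_{k\ge1}b_k\omega^{-k}\,,
$$
of $\{|\omega|>\beta\}$ onto $\{|p+1|>\beta^n\}$ such that
$p(\psi(\omega))=\omega^n-1$. By the area theorem and its standard corollary
(see \cite{Du}, Chapter 2), $|b_k|\le\beta^{k+1}$, and the values omitted by
$\psi$ lie in the disk $|z|\le2\beta$. In particular, $|h|\le3\beta$ by the
maximum principle.

For $w\in\overline\D$, let $\eta=(w+1)^{1/n}$ be the principal value of the
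root. Its argument $\varphi$ satisfies
\begin{equation}\label{eq:petal}
|\varphi|\le\frac\pi{2n}\,,\qquad|\eta|^n\le2\cos n\varphi\le2e^{-n^2\varphi^2/2}\,.
\end{equation}
If $|\eta|>\beta$, then $f_j(w)=\psi(e_j\eta)$, where $e_1,\dots,e_n$ are the
$n$-th roots of unity in some order. If $|\eta|\le\beta$, then
$|f_j(w)|\le2\beta$. In both cases,
\begin{equation}\label{eq:close}
|f_j(w)-e_j\eta|\le3\beta\,.
\end{equation}
Put
$$
r=\frac{n\beta}{30}\,,\qquad t=r^n\,,\qquad z_j=f_j(t-1)=\psi(re_j)\,,
$$
and note that $33\beta<r<0.4$ and $2\delta\le t<1$.

Fix $j$. Let the diameter of $f_j(\overline\D)$ be attained at the points
$x_j=f_j(w)$ and $y_j=f_j(w')$, named so that the corresponding roots satisfy
$|\eta|\ge|\eta'|$. Comparing this pair with the pair $f_j(1)$, $f_j(-1)$ and
using (\ref{eq:close}), we get
$$
2^{1/n}-12\beta\le|\eta-\eta'|\le|\eta|-|\eta'|+\frac\pi n|\eta'|\,.
$$
Since $|\eta|\le2^{1/n}$, it follows that $|\eta|>0.85$ and
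$|\eta'|\le13\beta<r/2$. The latter implies that $|w'-(t-1)|\le(1+2^{-n})t$.
By (\ref{eq:two}) and (\ref{eq:I}),
\begin{equation}\label{eq:inner}
\sum_j|y_j-z_j|\le(1+2^{-n})\Bigl(nr+\frac{1.7r}n-\frac\beta6\Bigr)
\le nr-0.11\beta+2^{-n}nr\,.
\end{equation}

We turn to $|x_j-z_j|$. Put
$$
\kappa=2^{1/n}-|\eta|\ge0\,,\qquad
\xi_j=\bar e_j\bigl(h(2^{1/n}e_j)-h(re_j)\bigr)\,.
$$
The bounds for $b_k$ give $|\xi_j|\le\beta^2/(r-\beta)\le31\beta/n$ and
$|h'(\omega)|\le\beta^2/(|\omega|-\beta)^2\le2\beta^2$ for $|\omega|\ge0.85$.
Hence
$$
|x_j-z_j|\le|\eta-r+\xi_j|+2\beta^2\Bigl(\kappa+\frac2n\Bigr)\,.
$$
Write $\eta-r+\xi_j=X+iY$. Then
$$
0.4\le X\le2^{1/n}-\kappa-r+\Re\xi_j\,.
$$
By (\ref{eq:petal}), $\varphi^2\le\frac2n\log\frac{2^{1/n}}{|\eta|}\le
\frac{2\kappa}{n|\eta|}$. So $(\Im\eta)^2\le3\kappa/n$ and
$Y^2\le6\kappa/n+2|\xi_j|^2$. We substitute these bounds into the inequality
$|X+iY|\le X+\frac{Y^2}{2X}$. The total coefficient at $\kappa$ in the
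resulting estimate is $-1+\frac{7.5}n+2\beta^2<0$, so
$$
|x_j-z_j|\le2^{1/n}-r+\Re\xi_j+2.5\Bigl(\frac{31\beta}n\Bigr)^2+\frac{4\beta^2}n
\le2^{1/n}-r+\Re\xi_j+\frac{6.5\,\beta^2}n\,.
$$
When we sum $\xi_j$ over $j$, only the coefficients $b_k$ with $k+1$ divisible
by $n$ survive. Therefore
$$
\Bigl|\sum_j\xi_j\Bigr|\le nr\sum_{l\ge1}\Bigl(\frac\beta r\Bigr)^{ln}\le2^{-n}nr\,.
$$
Together with (\ref{eq:inner}), this yields
$$
S(p)\le n2^{1/n}-0.11\beta+6.5\,\beta^2+2^{1-n}nr\,.
$$
Here $6.5\,\beta^2\le0.078\,\beta$ and $2^{1-n}nr=2^{-n}n^2\beta/15\le0.01\beta$.
So $S(p)\le n2^{1/n}-\beta/50$, and (\ref{eq:stab}) is proved in all cases.

\subsection{Arbitrary critical values}\label{s:general}
We now drop the assumption on the critical values. The function $S$ is not
continuous, but it can jump in one direction only.

\begin{lemma}\label{le:usc}
$S$ is upper semicontinuous on the set of monic polynomials of degree $n$.
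\end{lemma}

\begin{proof}
Let $p_l\to p$. Each compact subset of a component $C$ of $E_p$ lies in a
single component of $E_{p_l}$ when $l$ is large. Passing to a subsequence, we
may assume that the components of $E_{p_l}$ are numbered so that this component
has a fixed index $i(C)$, and that the closure of the $i$-th component tends in
the Hausdorff metric to a continuum $F_i\subset\overline{E_p}$.

Let $z\in F_i\cap\overline C$ be a non-critical point of $p$, and let $B$ be a
small disk centered at $p(z)$. The branch of $p^{-1}$ in $B$ taking $p(z)$ to
$z$ is a uniform limit of branches of $p_l^{-1}$. These map $B\cap\D$ onto
connected sets which, for large $l$, meet the $i$-th component of $E_{p_l}$ and
contain a fixed point of $C$. So $i(C)=i$. If $F_i$ is not a single point, then
non-critical points are dense in it, and so it is covered by the sets
$\overline C$ with $i(C)=i$. Since $F_i$ is connected,
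$\diam F_i\le\sum_{i(C)=i}\diam C$. It remains to sum over $i$.
\end{proof}

After a translation, every monic polynomial of degree $n$ takes the form
$$
p(z)=c+n\int_0^z\prod_{k=1}^{n-1}(x-\zeta_k)\,dx\,,\qquad
\zeta_1+\dots+\zeta_{n-1}=0\,.
$$
Let $\Theta$ be the map sending the parameters $(\zeta_1,\dots,\zeta_{n-1},c)$
to the vector $v=(p(\zeta_1),\dots,p(\zeta_{n-1}))$ of critical values. It is a
weighted homogeneous polynomial map between two spaces of dimension $n-1$. It
vanishes only at the origin, because a polynomial all of whose critical points
are roots has only one distinct root. Hence $\Theta$ is proper, and so it is
finite and surjective. Let $M(v)$ be the maximum of $S$ over $\Theta^{-1}(v)$.
By Lemma \ref{le:usc}, $M$ is upper semicontinuous, and $M\le4n$ by P\'olya's
bound for the diameter of a component.

\begin{lemma}\label{le:sub}
$M$ is subharmonic in $\C\setminus\T$ as a function of each variable $v_k$.
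\end{lemma}

\begin{proof}
Let $k=1$, $v_1\notin\T$, and let $M(v)$ be attained at $p$. The preimage of a
complex line under $\Theta$ is an analytic set of pure dimension $1$.
Parametrizing one of its branches, we include $p$ in a holomorphic family
$p^\lambda$, $|\lambda|<\lambda_0$, with $p^0=p$ and with critical values
$(v_1+\lambda^l,v_2,\dots,v_{n-1})$ for some $l\ge1$. Take $\lambda_0$ so small
that the disk $B=\{|w-v_1|\le\lambda_0^l\}$ does not meet $\T$.

By the Riemann--Hurwitz formula, the number of components of $E_{p^\lambda}$ is
$n$ minus the number of critical values in $\D$ counted with multiplicity. So
it does not depend on $\lambda$. Every component contains a root, and roots
lying in one component continue to do so after a small change of $\lambda$.
Hence components can neither merge nor split, and they can be numbered
$C_i(\lambda)$ so that each set $\{(\lambda,z):\,z\in C_i(\lambda)\}$ is open.

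Choose points $x_i,y_i\in C_i(0)$ at which the values of $p$ lie outside
$B\cup\{v_2,\dots,v_{n-1}\}$. Every boundary point of $C_i(0)$ is a limit of
such points, so $\sum_i|x_i-y_i|$ can be made as close to $M(v)$ as we wish.
The chosen values are not critical for any $p^\lambda$. So the equations
$p^\lambda(x_i(\lambda))=p(x_i)$ and $p^\lambda(y_i(\lambda))=p(y_i)$ define
holomorphic functions in the whole disk $|\lambda|<\lambda_0$, which start at
$x_i$, $y_i$ and stay in $C_i(\lambda)$. Thus
$\sum_i|x_i(\lambda)-y_i(\lambda)|$ is a subharmonic minorant of
$M(v_1+\lambda^l,v_2,\dots,v_{n-1})$, and the sub-mean value inequality for $M$
at $v_1$ follows.
\end{proof}

By (\ref{eq:stab}), we have $M\le n2^{1/n}$ on $\T^{n-1}$, with equality only
when all coordinates coincide. The maximum principle for bounded subharmonic
functions holds both inside and outside the unit circle. Applying it to one
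variable at a time, we get $M\le n2^{1/n}$ everywhere, which is
(\ref{eq:main}).

Suppose, finally, that $M(v)=n2^{1/n}$ and $v_k\notin\T$ for some $k$. Then $M$
is constant in $v_k$ on a component of $\C\setminus\T$. By the upper
semicontinuity, the equality persists when $v_k$ is replaced by an arbitrary
point of $\T$. Doing this for each coordinate off $\T$ in turn, we can reach a
point of $\T^{n-1}$ with two different coordinates at which $M=n2^{1/n}$, and
this is impossible. So an extremal polynomial has a single critical value
$-c\in\T$, that is,
$$
p(z)=(z-z_0)^n-c\,,\qquad|c|=1\,.
$$

The reduction to critical values on $\T$ works in every degree, and for $n=2$
it proves (\ref{eq:main}) by itself. We have not tried to optimize the
threshold $1000$. However, our argument sets a gain proportional to $n-2$
against an absolute constant, so the lowest degrees will probably require an
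additional idea.

\begin{thebibliography}{13}

\bibitem{EHP} P. \Erdos, F. Herzog, and G. Piranian, \emph{Metric properties of
polynomials}, J. Anal. Math. 6 (1958), 125--148.

\bibitem{Bl} T. F. Bloom, \emph{\Erdos\ Problem \#511},
{\tt https://www.erdosproblems.com/511}

\bibitem{Pol} G. P\'olya, \emph{Beitrag zur Verallgemeinerung des
Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete}, Sitzungsber. Preuss.
Akad. Wiss. Berlin (1928), 228--232, 280--282.

\bibitem{Pom} Ch. Pommerenke, \emph{On metric properties of complex
polynomials}, Michigan Math. J. 8 (1961), 97--115.

\bibitem{Hu} L. Huang, \emph{Many lemniscates with large diameter},
arXiv:2509.11597.

\bibitem{Da} V. I. Danchenko, \emph{The lengths of lemniscates. Variations of
rational functions}, Sb. Math. 198 (2007), 1111--1117.

\bibitem{FN} A. Fryntov and F. Nazarov, \emph{New estimates for the length of
the \Erdos--Herzog--Piranian lemniscate}, Linear and Complex Analysis, Amer.
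Math. Soc. Transl. Ser. 2, 226 (2009), 49--60.

\bibitem{Ta} T. Tao, \emph{The maximal length of the \Erdos--Herzog--Piranian
lemniscate in high degree}, arXiv:2512.12455.

\bibitem{Zh} T. Zhang, \emph{A proof of the \Erdos--Herzog--Piranian lemniscate
conjecture}, arXiv:2611.12830.

\bibitem{Ah} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109
(1963), 291--301.

\bibitem{Ca} T. Carleman, \emph{\"Uber ein Minimalproblem der mathematischen
Physik}, Math. Z. 1 (1918), 208--212.

\bibitem{EH} A. Eremenko and W. Hayman, \emph{On the length of lemniscates},
Michigan Math. J. 46 (1999), 409--415.

\bibitem{Du} P. L. Duren, \emph{Univalent functions}, Grundlehren der
mathematischen Wissenschaften 259, Springer-Verlag, New York, 1983.

\end{thebibliography}
\end{document}
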